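\documentclass[a4paper,12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}

\title{\bf Constructing explicit substitutes for Brownian\\ and fractional Brownian sample paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every dimension $d$ and every $H\in(0,1)$, we give an explicit $H$-H\"older function that is $\rho$-irregular, in the sense of Catellier and Gubinelli, for all $\rho<1/(2H)$. This is the range attained by almost every fractional Brownian path, and it is optimal. We use it to construct an explicit, equally irregular function whose rescaled pieces are asymptotically distributed like fractional Brownian motion, along all uniform partitions and all their bi-Lipschitz images. In particular, its $1/H$-th variation is linear and the same along all these partitions. For $H=1/2$, the function also has a partition-independent L\'evy area and satisfies an It\=o--Tanaka formula. As an application, we obtain functions with prescribed local quadratic covariation in any dimension.
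\end{abstract}

\section{Introduction}

F\"ollmer~\cite{Foellmer} showed that It\=o's formula uses only one property of a Brownian path, the existence of its quadratic variation. Other parts of stochastic analysis have since been reduced to properties of a single path in the same way. Tanaka's formula requires a local time~\cite{Wuermli,DOS}. Differential equations with several drivers require a L\'evy area~\cite{Lyons}, and in financial applications this area should be a limit of non-anticipative Riemann sums~\cite{PP,ALP}. Regularization by noise, for ordinary and for dispersive equations, rests on the Fourier decay of occupation measures, which is known as \emph{$\rho$-irregularity}~\cite{CG,ChoukG}. These theories are deterministic, but their hypotheses are usually verified by an almost-sure statement, which does not identify any particular path.

Mishura and Schied~\cite{MS} therefore set out to construct integrators that can be written down. They obtained scalar functions with prescribed linear, curved, or local quadratic variation along the dyadic partitions. Such constructions now exist for $p$-th variation and for other given partition sequences~\cite{MS19,SchiedZhang,ContDas22,DKL}. The further properties of Brownian paths have been harder to reproduce. Conditions under which the variation is independent of the partitions were found in~\cite{ContDas23,Cont}, but they are verified there for random functions; see also~\cite{DasSchied}. Fractional Brownian motion with Hurst index $H$ is almost surely $\rho$-irregular for all $\rho<1/(2H)$~\cite{CG}, and Galeati and Gubinelli~\cite{GG} proved the same for a prevalent set of $H$-H\"older functions. One of their main motivations was the difficulty of checking irregularity for any given function when $d\ge2$. On the explicit side, the occupation measures of special self-affine functions can be computed~\cite{Kono}, and Leclerc, Sabri, and Sahlsten~\cite{LSS} recently obtained Fourier decay with an exponent of order $1/H$ for sufficiently lacunary scalar Weierstrass functions. To our knowledge, no explicit construction has reached the optimal range of $\rho$ for general $d$ and $H$.

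Here we construct, for each $d$ and $H$, one explicit function $w:[0,1]\to\R^d$ with all of the following properties.
\begin{enumerate}[\rm(A)]
\item It is $\rho$-irregular for every $\rho<1/(2H)$, which is best possible for its H\"older regularity.
\item Along all uniform partitions and their bi-Lipschitz images, the empirical distribution of its rescaled pieces converges to the law of fractional Brownian motion.
\item If $H=1/2$, it has the covariation $t\,\mathrm{Id}$, an It\=o rough path lift, and an It\=o--Tanaka formula. None of these depends on which of the partitions in (B) are used.
\end{enumerate}
Property (C) yields functions with local quadratic variation in any dimension. Property (B) makes time changes available, which had to be ruled out in~\cite{MS}, and so allows for volatilities that are merely measurable.

The main difficulty lies in (A), which asks for square-root cancellation in an oscillatory integral at every frequency and on every interval. We divide the binary digits of $t$ into long blocks and use a Takagi-type series in which each term couples two consecutive blocks through arithmetic modulo a prime. The integral is then governed by a product of matrices. For every large frequency, nearly all relevant factors have almost the smallest possible norm. This bound is unaffected by multiplying rows and columns by arbitrary phases, and so it survives the addition of any function that has few different shapes on dyadic intervals. We obtain $w$ by adding a function of this kind that is responsible for (B) and (C).

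Several ingredients are borrowed. The coupling of blocks is modeled on the ``powering'' generator of Alon, Goldreich, H\aa stad, and Peralta~\cite{AGHP}. The matrix bound rests on the classical bilinear exponential sum estimate, in the role it plays for two-source extractors~\cite{ChorG}. The Gaussian limit in (B) comes from a trigonometric series with nearly independent frequencies, an idea going back to Salem and Zygmund~\cite{SZ}; for fractional Brownian limits of related series, see~\cite{PT,IKM}.

Section~\ref{prelim} contains definitions. The irregular functions are constructed in Section~\ref{irr section} and the function $w$ in Section~\ref{w section}. The It\=o calculus for $w$ is presented in Section~\ref{Ito section}. All proofs are given in Section~\ref{proofs}.

\section{Main results}
\subsection{Preliminaries}\label{prelim}

We fix $d\in\mathbb N$ and $H\in(0,1)$. The letter $C$ denotes constants that may change from line to line. A function on $[0,1]$ with equal values at $0$ and $1$ is extended to $\R$ with period one. For a function $f$ and $h>0$, we write
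$$f_{s,t}:=f(t)-f(s)\qquad\text{and}\qquad f^{t,h}(s):=h^{-H}\big(f(t+hs)-f(t)\big).$$
By $B=(B(s))_{s\in\R}$ we denote a fractional Brownian motion in $\R^d$. Its components are independent and satisfy $B^i(0)=0$ and $\E[(B^i_{s,t})^2]=|t-s|^{2H}$.

Let $(\T_n)$ be a sequence of partitions of an interval $[0,T]$; it need not be refining. Suppressing $n$, we write $\T_n=\{0=t_0<\dots<t_K=T\}$ and $\Delta_k:=t_{k+1}-t_k$. The covariation and the F\"ollmer integral along $(\T_n)$ are the limits
$$\langle f,g\rangle_t:=\lim_{n\uparrow\infty}\sum_kf_{t_k\wedge t,t_{k+1}\wedge t}\otimes g_{t_k\wedge t,t_{k+1}\wedge t},\qquad
\int_0^tg\,df:=\lim_{n\uparrow\infty}\sum_kg(t_k)f_{t_k\wedge t,t_{k+1}\wedge t},$$
and $\langle f\rangle:=\langle f,f\rangle$. Every continuous scalar function has zero quadratic variation along some sequence of partitions~\cite[p.~47]{Freedman}. Independence of the partitions can thus hold only within a restricted class.

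\begin{definition}
The sequence $(\T_n)$ is \emph{regular} if its mesh tends to zero, the ratio $\max_k\Delta_k/\min_k\Delta_k$ stays bounded, and $\sum_k|\Delta_{k+1}-\Delta_k|\to0$.
\end{definition}

\begin{example}\label{regular ex}
Uniform partitions with vanishing mesh are regular. So are shifted uniform grids, once the two incomplete end intervals are merged with their neighbors. If $\tau:[0,1]\to[0,T]$ is an increasing bi-Lipschitz bijection, then the partitions $\{\tau(k/n)\,|\,k=0,\dots,n\}$ are regular, because
$$\sum_k|\Delta_{k+1}-\Delta_k|\le\int_0^{1-1/n}|\tau'(s+1/n)-\tau'(s)|\,ds\longrightarrow0.$$
\end{example}

The following definition is taken from~\cite{CG}.

\begin{definition}
A function $f\in C([0,1],\R^d)$ is \emph{$\rho$-irregular} if there are $\gamma>1/2$ and $C$ such that
\begin{equation}\label{irr def}
\Big|\int_s^te^{i\xi\cdot f(r)}\,dr\Big|\le C(t-s)^\gamma|\xi|^{-\rho}\qquad\text{for $0\le s<t\le1$ and $\xi\in\R^d\setminus\{0\}$.}
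\end{equation}
\end{definition}

\begin{remark}\label{sharp}
If $f$ is $\alpha$-H\"older and $|\xi|$ is a small multiple of $(t-s)^{-\alpha}$, then the left-hand side of~\eqref{irr def} is at least $(t-s)/2$. Hence $\gamma+\alpha\rho\le1$. A function that is $\alpha$-H\"older for all $\alpha<H$ can therefore be $\rho$-irregular only for $\rho<1/(2H)$; see also~\cite{GG}.
\end{remark}

\subsection{Constructing functions of optimal irregularity}\label{irr section}

Let $N_j:=2^{j^4}$ and, for $j\ge1$,
$$b_j:=N_j/N_{j-1}\qquad\text{and}\qquad k_j(t):=\lfloor N_jt\rfloor\bmod b_j.$$
Thus $k_j(t)$ is the $j$-th block of binary digits of $t$. Let $p_j$ be the smallest prime above $b_j$, so that $p_j<2b_j$. For integers $k'$ and $k$, we define $u_j(k',k)\in[0,1)^d$ by prescribing the digits of its components in base $p_j$:
$$u^i_j(k',k):=\sum_{l=1}^{j^2}\frac{k'k^{(l-1)d+i}\bmod p_j}{p_j^{\,l}},\qquad i=1,\dots,d.$$
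With $a_j:=2^{-j}N_{j+2}^{-H}$, we then set
\begin{equation}\label{y def}
y:=\sum_{j=2}^\infty y_j,\qquad y_j(t):=a_j\,u_j\big(k_{j-1}(t),k_j(t)\big)\min\big\{1,\,N_{j+2}\operatorname{dist}(t,N_j^{-1}\Z)\big\}.
\end{equation}
The last factor is a trapezoid that vanishes at the jumps of $k_{j-1}$ and $k_j$ and so makes $y_j$ continuous.

\begin{definition}
For $x\in C([0,1],\R^d)$, the \emph{shape} of $x$ on an interval $[s,t]$ is the function $r\mapsto x_{s,s+r}$ on $[0,t-s]$. Let $S_x(n)$ be the number of different shapes of $x$ on the $2^n$ dyadic intervals of length $2^{-n}$. We say that $x$ has \emph{few shapes} if $\log S_x(n)=O(\sqrt n)$.
\end{definition}

For instance, $S_x$ is bounded if $x=0$ or if $x$ is the Hilbert curve.

\begin{theorem}\label{irr thm}
The function $y$ is H\"older continuous with exponent $H$. If $x$ has few shapes, then there is a constant $C$ such that, for $0\le s<t\le1$ and $|\xi|\ge1$,
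\begin{equation}\label{main estimate}
\Big|\int_s^te^{i\xi\cdot(x(r)+y(r))}\,dr\Big|\le C(t-s)^{1/2}\,|\xi|^{-1/(2H)}\exp\big(C(\log|\xi|)^{4/5}\big).
\end{equation}
In particular, $y$ and $x+y$ are $\rho$-irregular for every $\rho<1/(2H)$.
\end{theorem}

By Remark~\ref{sharp}, the range of $\rho$ for $y$ cannot be enlarged.

\begin{remark}
All results whose only assumption on the noise is $\rho$-irregularity now apply to a specific path. For example, by~\cite{CG}, the equation $dz=b(z)\,dt+dy$ is well posed for every, possibly distributional, drift with $\int|\widehat b(\xi)|(1+|\xi|)^\alpha\,d\xi<\infty$ for some $\alpha>2-1/(2H)$. Note also that~\eqref{y def} involves no search among candidate paths. An accuracy of $2^{-n}$ is reached with $O(n^{1/4})$ terms, each of which is evaluated by modular arithmetic.
\end{remark}

\subsection{Constructing a deterministic fractional Brownian path}\label{w section}

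We start from a Weierstrass-type series with a slowly growing number of frequencies per octave. For $n\ge0$ and $i=1,\dots,d$, let
$$M_n:=\lfloor\log_2(n+2)\rfloor,\qquad n^*:=n-\lfloor\sqrt n\rfloor,\qquad \Lambda_n^i:=\Big\{n+\frac{dl+i-1}{dM_n}\,\Big|\,l=0,\dots,M_n-1\Big\}.$$
Note that $n^*$ is nondecreasing in $n$. For $\lambda\in\Lambda^i_n$, let $\nu(\lambda)$ be the number $2^\lambda$, rounded down to a multiple of $2^{n^*}$. We define $v:=\sum_{n\ge0}v_n$, where $v_n$ has the components
$$v_n^i(t):=\frac{c_H}{\sqrt{M_n}}\sum_{\lambda\in\Lambda_n^i}2^{-\lambda H}\sin\big(2\pi\nu(\lambda)t\big),\qquad c_H^{-2}:=\int_\R2^{-2\lambda H}\big(1-\cos(2\pi2^\lambda)\big)\,d\lambda .$$

The shape of $v$ on a dyadic interval depends on all digits of the interval's position, so Theorem~\ref{irr thm} cannot be applied to $v$ directly. We therefore carry out the Faber--Schauder development of $v$ with finite precision. Let $[\,\cdot\,]_n$ denote componentwise rounding down to a multiple of $\delta_n:=2^{-\lceil nH\rceil-\lfloor\sqrt n\rfloor}$. Set $x(0)=x(1)=0$. If $[s,t]$ is a dyadic interval of length $2^{-n}$ with midpoint $r$, define recursively
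\begin{equation}\label{x def}
x(r):=\bigg[\frac{x(s)+x(t)}2+\sum_{l\ge n^*}\Big(v_l(r)-\frac{v_l(s)+v_l(t)}2\Big)\bigg]_n.
\end{equation}
We will see that $x$ extends to a continuous function with few shapes. Our path is
$$w:=x+y.$$

\begin{theorem}\label{w thm}
The function $w$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $|w_{s,t}|\le C|t-s|^H\sqrt{\log\log(1/|t-s|)}$ for $0<|t-s|\le1/16$.
\item It satisfies~\eqref{main estimate}, and it is $\rho$-irregular if and only if $\rho<1/(2H)$.
\item Let $(\T_n)$ be any regular sequence of partitions of $[0,T]$, and let $\varphi:C([0,1],\R^d)\to\R$ be continuous and of at most polynomial growth in the supremum norm. Then, uniformly in $t\in[0,T]$,
$$\sum_{t_k<t}\Delta_k\,\varphi\big(w^{t_k,\Delta_k}\big)\longrightarrow t\,\E[\varphi(B)].$$
\end{enumerate}
\end{theorem}

\begin{example}
Taking $p:=1/H$ and $\varphi(f)=|f(1)|^p$ gives
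$$\sum_{t_k<t}|w(t_{k+1})-w(t_k)|^p\longrightarrow t\,\E[|B(1)|^p]$$
along every regular sequence. For $d=1$ and each $p>1$, the function $w$ is thus $p$-rough in the sense of~\cite{Cont}. Taking $\varphi(f)=\max_{s,t}|f_{s,t}|^p$ gives the corresponding limit for the realized range.
\end{example}

\subsection{It\=o calculus and functions with local quadratic variation}\label{Ito section}

In this section, $H=1/2$ and $\alpha\in(1/3,1/2)$. Following~\cite{Gubinelli}, a function $Y:[0,T]\to\R$ is \emph{controlled} by $w$ if there is an $\alpha$-H\"older function $Y'$, with values in the row vectors, such that $Y_{s,t}=Y'(s)w_{s,t}+O(|t-s|^{2\alpha})$. The controlled functions form an algebra that contains $g(t,w(t))$ for every $g\in C^2$.

\begin{theorem}\label{Ito thm}
The following assertions hold along every regular sequence of partitions of $[0,T]$, and none of the limits depends on the sequence.
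\begin{enumerate}[\rm(a)]
\item We have $\langle w\rangle_t=t\,\mathrm{Id}$, and $I(t):=\int_0^tw\otimes dw$ exists as a uniform limit. Moreover, $\W_{s,t}:=I_{s,t}-w(s)\otimes w_{s,t}$ satisfies $|\W_{s,t}|\le C|t-s|^{2\alpha}$, so that $(w,\W)$ is an $\alpha$-H\"older rough path.
\item If $Y$ and $Z$ are controlled by $w$, then $\langle Y,Z\rangle_t=\int_0^tY'(s)\cdot Z'(s)\,ds$. The F\"ollmer integral $\int_0^tY\,dw$ exists and is equal to the rough integral with respect to $(w,\W)$.
\item Let $d=1$. The occupation measure of $w$ on $[0,t]$ has a density $L_t$, which belongs to $L^q(\R)$ for all $q\in[1,\infty)$. If $f\in W^{2,q}_{\rm loc}(\R)$ for some $q>1$, then the following F\"ollmer integral exists and
$$f(w(t))-f(w(0))=\int_0^tf'(w)\,dw+\frac12\int_\R f''(a)L_t(a)\,da.$$
\end{enumerate}
\end{theorem}

The integrands in (b) need not be gradients. The proof also shows that $w$ has Property (RIE) of~\cite{PP,ALP} along every regular sequence. We can now return to the functions with local quadratic variation, which were constructed in~\cite{MS} for scalar volatilities of class $C^2$.

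\begin{corollary}\label{local cor}
\begin{enumerate}[\rm(a)]
\item Let $\sigma\in C_b^3(\R\times\R^m,\R^{m\times d})$, $b\in C_b^3(\R\times\R^m,\R^m)$, and $z_0\in\R^m$. There is exactly one controlled function $z$ with $z'=\sigma(\cdot,z)$ that solves
$$z(t)=z_0+\int_0^t\sigma(s,z(s))\,dw(s)+\int_0^tb(s,z(s))\,ds,\qquad0\le t\le1.$$
It satisfies $\langle z\rangle_t=\int_0^t\sigma\sigma^\top(s,z(s))\,ds$ along every regular sequence.
\item Let $\beta:[0,1]\times\R^d\to(0,\infty)$ be bounded and bounded away from zero. Suppose that $\beta$ is either continuous, or Borel measurable and independent of time. Then there is a time change $\tau$ such that $z:=w\circ\tau$ satisfies $\langle z\rangle_t=\int_0^t\beta(s,z(s))\,ds\cdot\mathrm{Id}$ along every sequence of uniform partitions with vanishing mesh.
\end{enumerate}
\end{corollary}

\begin{remark}
No path has all almost-sure properties of Brownian motion. For instance, Theorem~\ref{w thm}~(a) shows that $w$ is slightly smoother than L\'evy's modulus of continuity allows. We do not know whether the local time in Theorem~\ref{Ito thm}~(c) is continuous, nor whether the unrounded series $v$ satisfies~\eqref{main estimate}.
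\end{remark}

\section{Proofs}\label{proofs}

We write $e(s):=e^{2\pi is}$ and $\varepsilon_n:=2^{-n^{1/4}}$.

\subsection{An auxiliary result and the proof of Theorem~\ref{irr thm}}

For a function $g$ on $\{0,\dots,b_j-1\}$, let $\|g\|_j:=(b_j^{-1}\sum_k|g(k)|^2)^{1/2}$.

\begin{lemma}\label{matrix lemma}
Let $j\ge2$, and let $\eta\in\R^d$ satisfy $\sqrt{p_j}\le|\eta|_\infty\le\frac12p_j^{\,j^2}$. Then the operator
$$Ug(k'):=\frac1{b_j}\sum_{k=0}^{b_j-1}e\big(\eta\cdot u_j(k',k)\big)g(k)$$
satisfies $\|Ug\|_{j-1}\le e^{Cj^2\log j}\,b_j^{-1/2}\|g\|_j$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Write $p:=p_j$ and $R:=j^2$. For $\theta\in\R$ and $m\in\{0,\dots,p-1\}$, Fourier inversion gives
$$e(\theta m)=\sum_{r\in\mathbb F_p}c_r(\theta)e(rm/p),\qquad\text{where}\quad|c_r(\theta)|\le\min\Big\{1,\frac1{2p\operatorname{dist}(\theta-r/p,\Z)}\Big\}.$$
Hence $\sum_r|c_r(\theta)|\le3+\log p$. We apply this with $\theta=\eta_ip^{-l}$ to each of the $dR$ digits of $u_j(k',k)$ and multiply the results. This yields
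$$e\big(\eta\cdot u_j(k',k)\big)=\sum_Pc_P\,e\big(k'P(k)/p\big),\qquad\sum_P|c_P|\le(3+\log p)^{dR},$$
where $P$ ranges over the polynomials over $\mathbb F_p$ of degree at most $dR$ with $P(0)=0$.

Choose $i$ with $|\eta_i|=|\eta|_\infty$. The coefficient of the zero polynomial satisfies
$$|c_0|\le\prod_{l=1}^R|c_0(\eta_ip^{-l})|=\Big|p^{-R}\sum_{m=0}^{p^R-1}e(\eta_imp^{-R})\Big|\le\frac1{2|\eta_i|}\le p^{-1/2}.$$
Every other $P$ takes each value at most $dR$ times. Since $b_j<p$, orthogonality of characters and the Cauchy--Schwarz inequality give
$$\sum_{k'\in\mathbb F_p}\Big|\sum_ke\big(k'P(k)/p\big)g(k)\Big|^2=p\sum_{m\in\mathbb F_p}\Big|\sum_{k:P(k)=m}g(k)\Big|^2\le p\,dR\,b_j\|g\|_j^2.$$
Using $b_{j-1}<p<2b_j$, we obtain
$$\|Ug\|_{j-1}\le\Big(1+\sqrt{2dR}\,(3+\log p)^{dR}\Big)b_{j-1}^{-1/2}\|g\|_j.$$
The assertion follows because $\log p=O(j^3)$ and $\log(b_j/b_{j-1})=O(j^2)$.
\end{proof}

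\begin{proof}[Proof of Theorem~\ref{irr thm}]
The function $y_j$ is bounded by $\sqrt d\,a_j$ and has the Lipschitz constant $\sqrt d\,a_jN_{j+2}$. With $n=(j+2)^4$, we have $2^{-j}=4\varepsilon_n$ and hence
\begin{equation}\label{yj increments}
|y_j(t)-y_j(s)|\le C\varepsilon_n2^{-nH}\min\{1,2^n|t-s|\}\le C\varepsilon_n|t-s|^H.
\end{equation}
So $y$ is $H$-H\"older. The final assertion of the theorem follows by interpolating between~\eqref{main estimate} and the trivial bound $t-s$. In proving~\eqref{main estimate}, we may replace $\xi$ by $2\pi\xi$ and assume that $\ell:=\log_2|\xi|_\infty$ is large.

\smallskip\emph{Step 1: Notation.} Let $D_j:=N_j^{-1}\Z\cap[0,1)$. The intervals $[\tau,\tau+1/N_j)$ with $\tau\in D_j$ will be called \emph{$j$-cells}. We write $y_{\ge j}:=\sum_{l\ge j}y_l$ and $\bar y_j(t):=a_ju_j(k_{j-1}(t),k_j(t))$. The following facts are immediate from~\eqref{y def}.
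\begin{enumerate}[\rm(i)]
\item The function $\bar y_j$ is constant on $j$-cells, and $y_j$ is affine on $(j+2)$-cells.
\item Within each $j$-cell, $y_j=\bar y_j$ outside the first and the last $(j+2)$-cell.
\item The function $y_{\ge j+1}$ has the period $1/N_{j-1}$.
\end{enumerate}
For $j\ge3$, $\sigma,\tau\in D_j$, $\omega\in\R$, and a function $z$, let
$$F_j(z;\sigma,\tau,\omega):=N_j\int_0^{1/N_j}e\Big(\xi\cdot\big(x_{\sigma,\sigma+r}+z(\tau+r)\big)+\omega r\Big)\,dr.$$
We will estimate the two quantities
$$G_j:=\sup_{\sigma,\tau,\omega}|F_j(y_{\ge j-1};\sigma,\tau,\omega)|,\qquad K_j:=\sup_{\sigma,\omega}\big\|k\mapsto F_j(y_{\ge j+1};\sigma,k/N_j,\omega)\big\|_j,$$
both of which are at most one. The parameter $\omega$ serves to absorb affine functions. Indeed, if $z-y_{\ge l-1}$ is affine on an $l$-cell contained in $[\tau,\tau+1/N_j)$, then this cell contributes at most $G_lN_j/N_l$ in modulus to $F_j(z;\sigma,\tau,\omega)$.

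\smallskip\emph{Step 2: Two recursive inequalities.} We apply the preceding observation with $l=j+2$ to the functions $y_{\ge j}$ and $\bar y_j+y_{\ge j+1}$, on the two cells on which they differ. By (i)--(iii),
\begin{equation}\label{ramp}
\Big|F_j(y_{\ge j};\sigma,\tau,\omega)-e\big(\xi\cdot\bar y_j(\tau)\big)F_j\big(y_{\ge j+1};\sigma,k_j(\tau)/N_j,\omega\big)\Big|\le\frac{4G_{j+2}}{b_{j+1}b_{j+2}}.
\end{equation}
In the same way, replacing $y_{\ge j-1}$ by $\bar y_{j-1}+y_{\ge j}$ changes $F_j$ by at most $4G_{j+1}/b_{j+1}$. Since $\max_k|g(k)|\le\sqrt{b_j}\|g\|_j$, it follows that
\begin{equation}\label{G recursion}
G_j\le\sqrt{b_j}\,K_j+\frac{4G_{j+1}}{b_{j+1}}+\frac{4G_{j+2}}{b_{j+1}b_{j+2}}.
\end{equation}

Now let $j\ge4$, and fix $\sigma\in D_{j-1}$ and $\omega$. We split the integral $F_{j-1}(y_{\ge j};\sigma,k'/N_{j-1},\omega)$ into $b_j$ equal parts. To the $k$-th part we apply~\eqref{ramp} with $\tau=k'/N_{j-1}+k/N_j$, for which $\bar y_j(\tau)=a_ju_j(k',k)$. We get
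$$\big|F_{j-1}(y_{\ge j};\sigma,k'/N_{j-1},\omega)-Ug(k')\big|\le\frac{4G_{j+2}}{b_{j+1}b_{j+2}},$$
where $U$ is the operator of Lemma~\ref{matrix lemma} for $\eta=a_j\xi$ and
$$g(k):=e\big(\xi\cdot x_{\sigma,\sigma+k/N_j}+\omega k/N_j\big)\,F_j(y_{\ge j+1};\sigma+k/N_j,k/N_j,\omega).$$
The essential point is that $g$ does not depend on $k'$. Choose points $\sigma_1,\dots,\sigma_S\in D_j$ that represent the $S=S_x(j^4)$ shapes of $x$ on $j$-cells. Then
$$|g(k)|^2\le\sum_{m=1}^S|F_j(y_{\ge j+1};\sigma_m,k/N_j,\omega)|^2,$$
and so $\|g\|_j\le\sqrt S\,K_j\le e^{Cj^2}K_j$. Whenever Lemma~\ref{matrix lemma} applies to $\eta=a_j\xi$, we thus have
\begin{equation}\label{K recursion}
K_{j-1}\le e^{Cj^2\log j}\,b_j^{-1/2}K_j+\frac{4G_{j+2}}{b_{j+1}b_{j+2}}.
\end{equation}

\smallskip\emph{Step 3: Iteration.} Let $J$ be the largest integer with $\sqrt{2b_J}/a_J\le|\xi|_\infty$. The sequence $\sqrt{2b_j}/a_j$ is increasing, and its binary logarithm is $Hj^4+O(j^3)$. Hence
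\begin{equation}\label{J eq}
J^4=\ell/H+O(\ell^{3/4}).
\end{equation}
Let $j_0:=\lceil\ell^{1/5}\rceil$, so that $3\le j_0<J$. For $j_0<j\le J$, the bound $p_j\ge2^{j^3}$ gives
$$\sqrt{p_j}\le a_j|\xi|_\infty\le2^{\ell-1}\le\tfrac12p_j^{\,j^2}.$$
Therefore~\eqref{K recursion} holds for all these $j$. Define
$$\mu_j:=\sup_{l\ge j}\max\Big\{\frac{K_l}{\sqrt{N_l}},\frac{G_l}{\sqrt{b_lN_l}}\Big\}\le N_j^{-1/2}.$$
Since $(b_j)$ is increasing, \eqref{K recursion} and~\eqref{G recursion} imply for $j_0<j\le J$ that
$$\frac{K_{j-1}}{\sqrt{N_{j-1}}}\le\big(e^{Cj^2\log j}+4\big)\mu_j\qquad\text{and}\qquad\frac{G_{j-1}}{\sqrt{b_{j-1}N_{j-1}}}\le\frac{K_{j-1}}{\sqrt{N_{j-1}}}+8\mu_j.$$
Thus $\mu_{j-1}\le e^{Cj^2\log j}\mu_j$, and so $\mu_{j_0}\le e^{CJ^3\log J}N_J^{-1/2}$.

\smallskip\emph{Step 4: General intervals.} By (i), $y-y_{\ge j-1}$ is affine on $j$-cells. If a $j$-cell with $j_0\le j\le J$ is contained in $[s,t]$, then the integral of $e(\xi\cdot(x+y))$ over it is therefore bounded by
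$$G_j/N_j\le\mu_{j_0}\sqrt{b_j/N_j}\le\mu_{j_0}\sqrt{b_J(t-s)}.$$
The interval $[s,t]$ is the disjoint union of at most $N_{j_0}$ cells of order $j_0$, at most $2b_j$ cells of each order $j\in(j_0,J]$, and a set of measure at most $\min\{t-s,2/N_J\}$. Hence
$$\Big|\int_s^te\big(\xi\cdot(x+y)(r)\big)\,dr\Big|\le\Big(\frac{t-s}{N_J}\Big)^{1/2}\Big(e^{CJ^3\log J}(N_{j_0}+2Jb_J)\sqrt{b_J}+2\Big).$$
We have $\log N_{j_0}=O(\ell^{4/5})$ and $\log b_J=O(J^3)$. So~\eqref{main estimate} follows from~\eqref{J eq}.
\end{proof}

\subsection{Proof of the results from Section~\ref{w section}}

\begin{lemma}\label{x lemma}
The function $x$ in~\eqref{x def} has a continuous extension with few shapes. Moreover, for $|t-s|\le2^{-N}$,
\begin{equation}\label{modulus}
|(w-v)_{s,t}|\le C\varepsilon_N2^{-NH}\qquad\text{and}\qquad|x_{s,t}|+|w_{s,t}|\le C\sqrt{M_N}\,2^{-NH}.
\end{equation}
\end{lemma}

\begin{proof}
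For $m=0,1,2$, the $m$-th derivative of $v_l$ is bounded by $C\sqrt{M_l}\,2^{l(m-H)}$. On a dyadic interval of length $2^{-n}$, the value of $x-v$ at the midpoint thus differs from the mean of its values at the endpoints by at most
$$\sqrt d\,\delta_n+C4^{-n}\sum_{l<n^*}\sqrt{M_l}\,2^{l(2-H)}\le C\sqrt{M_n}\,2^{-nH-\sqrt n}\le C\varepsilon_n2^{-nH}.$$
So $x-v$ is given by a uniformly convergent Faber--Schauder series, whose $n$-th generation satisfies the first bound in~\eqref{yj increments}. We sum these bounds, and those for the $y_j$, using $\varepsilon_n\le\varepsilon_N2^{|n-N|^{1/4}}$. This shows that the increments of both $x-v$ and $y$ are at most $C\varepsilon_N2^{-NH}$. Summing $|(v_l)_{s,t}|\le C\sqrt{M_l}\,2^{-lH}\min\{1,2^{l-N}\}$ then completes the proof of~\eqref{modulus}.

Now fix $n$ and let $m:=(n^*)^*\ge n-2\sqrt n$. All functions $v_l$ that enter~\eqref{x def} in a generation $n'\ge n$ have the period $2^{-m}$. The values $x(k2^{-n})$ lie in $\delta_n\Z^d$, and $[\,\cdot\,]_{n'}$ commutes with translations by this lattice. Hence the shape of $x$ on $[k2^{-n},(k+1)2^{-n}]$ is determined by $k\bmod2^{n-m}$ and by the increment of $x$ over that interval. The increment lies in $\delta_n\Z^d$ and obeys~\eqref{modulus}. Therefore $S_x(n)\le2^{2\sqrt n}\big(C\sqrt{M_n}\,2^{\sqrt n}\big)^d$.
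\end{proof}

In the next two statements, $V$ is uniformly distributed on a fixed interval $[0,T]$.

\begin{lemma}\label{moment lemma}
Fix integers $L\ge0$ and $q\ge1$. Let
$$X_n=\sum_\lambda A_\lambda\cos\big(2\pi\nu(\lambda)V+\phi_\lambda\big),$$
where $\lambda$ ranges over all $\Lambda_l^i$ with $|l-n|\le L$. The real numbers $A_\lambda$ and $\phi_\lambda$ may depend on $n$, and we assume $|A_\lambda|\le CM_n^{-1/2}$. Then $\E[X_n^q]$ differs by $o(1)$ from the $q$-th moment of the centered normal distribution with variance $\frac12\sum_\lambda A_\lambda^2$.
\end{lemma}

\begin{proof}
We group the numbers $\lambda$ into classes according to their fractional parts. For large $n$, the $M_l$ in question take only the values $M:=M_{n-L}$ and $M+1$. So there are $O(M)$ classes, each with at most $2L+1$ elements, and all $\lambda$ are multiples of $1/D$, where $D:=dM(M+1)$.

Suppose that $\sum_{r=1}^q\pm\nu(\lambda_r)=0$. We claim that, for large $n$, the corresponding terms $\pm2^{\lambda_r}$ sum to zero within each class. Write
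$$\zeta:=2^{L-n}\sum_{r=1}^q\pm2^{\lambda_r}=\sum_{k=0}^{D-1}c_k2^{k/D},$$
where the integer $c_k$ collects the terms with fractional part $k/D$. Then $\sum_k|c_k|\le q4^L$, and the definition of $\nu$ gives $|\zeta|\le q4^L2^{-\lfloor\sqrt n\rfloor}$. The polynomial $X^D-2$ is irreducible. So if some $c_k$ is nonzero, then $\zeta$ is a nonzero algebraic integer of degree at most $D$, whose conjugates are bounded by $2q4^L$. Its norm has modulus at least one, whence $|\zeta|\ge(2q4^L)^{1-D}$. As $D=O(\log^2n)$, this is impossible for large $n$, and the claim follows.

Now expand $X_n^q$ into exponentials. Every nonzero frequency is a multiple of $2^{(n-L)^*}$, so these terms contribute $O(M^{q/2}2^{-(n-L)^*})$ to the expectation. In a term of frequency zero, no class occurs exactly once. There are $O(M^{(q-1)/2})$ terms that involve fewer than $q/2$ classes, and they contribute $O(M^{-1/2})$. Other terms exist only for even $q$. By the claim, they are exactly those consisting of $q/2$ pairs $\nu(\lambda),-\nu(\lambda)$ from distinct classes. Their sum is $(q-1)!!\,(\frac12\sum_\lambda A_\lambda^2)^{q/2}+O(1/M)$.
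\end{proof}

For the rest of this section, we fix $\alpha\in(0,H)$ and denote by $\|f\|_{\alpha,L}$ the $\alpha$-H\"older seminorm on $[-L,L]$.

\begin{proposition}\label{random time prop}
For all $L$ and $q$, we have $\sup_{0<h\le1}\E[\|w^{V,h}\|_{\alpha,L}^q]<\infty$. As $h\downarrow0$, the functions $w^{V,h}$ converge in law to $B$ in $C([-L,L],\R^d)$.
\end{proposition}

\begin{proof}
Lemma~\ref{moment lemma} with $L=0$ shows that $2^{nH}v_n$ and $2^{n(H-1)}v_n'$ are bounded in $L^q[0,1]$. Hence
\begin{equation}\label{Lq bound}
\|v_n(\cdot+h)-v_n\|_{L^q[0,1]}\le C2^{-nH}\min\{1,2^n|h|\}.
\end{equation}
Summing over $n$ and using~\eqref{modulus} and periodicity, we get $\E[|w^{V,h}(s)-w^{V,h}(s')|^q]\le C|s-s'|^{qH}$ for every $q$. Kolmogorov's criterion gives the moment bound and tightness.

By~\eqref{modulus}, it remains to identify the limit law of a finite sum $\sum_r\eta_r\cdot v^{V,h}(s_r)$ with $\eta_r\in\R^d$. Let $n:=\lfloor\log_2(1/h)\rfloor$ and $R\in\mathbb N$. By~\eqref{Lq bound}, the $v_l$ with $|l-n|>R$ contribute at most $C2^{-R\min\{H,1-H\}}$ in $L^2$. The remaining ones form a sum as in Lemma~\ref{moment lemma}, with
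$$A_\lambda=\frac{c_H}{\sqrt{M_l}}(2^\lambda h)^{-H}\Big|\sum_r\eta_r^i\big(e(\nu(\lambda)hs_r)-1\big)\Big|\qquad\text{for }\lambda\in\Lambda_l^i.$$
Since $\nu(\lambda)2^{-\lambda}\to1$, the quantity $\frac12\sum_\lambda A_\lambda^2$ is, up to $o(1)$, a Riemann sum with vanishing mesh for
$$\frac{c_H^2}2\sum_{i=1}^d\int2^{-2\lambda H}\Big|\sum_r\eta_r^i\big(e(2^\lambda s_r)-1\big)\Big|^2\,d\lambda.$$
Here the integral extends over an interval of length $2R+1$ that contains $[-R,R]$. When extended over $\R$, this expression is the variance of $\sum_r\eta_r\cdot B(s_r)$. This follows by polarization from
$$\frac{c_H^2}2\int_\R2^{-2\lambda H}|e(2^\lambda s)-e(2^\lambda s')|^2\,d\lambda=|s-s'|^{2H}.$$
We conclude by the method of moments, letting first $h\downarrow0$ and then $R\uparrow\infty$.
\end{proof}

The next proposition passes from a random time to the points of a partition. It uses that a regular partition is locally close to an arithmetic progression.

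\begin{proposition}\label{transfer prop}
Let $(\T_n)$ be regular, and let $c>0$ and $h=h_n\to0$ be such that $\theta_k:=\Delta_k/h\in[c,1]$ for all $k$. Let $\Phi:[c,1]\times C([-1,1],\R^d)\to\R$ be continuous, with $|\Phi(\theta,f)|\le C(1+\|f\|_\infty)^q$ for some $q$ and $\E[\Phi(\theta,B)]=0$ for all $\theta$. Then
$$\max_{m\le K}\Big|h\sum_{k<m}\Phi(\theta_k,w^{t_k,h})\Big|\longrightarrow0.$$
\end{proposition}

\begin{proof}
For $r\in[t_k,t_{k+1}]$, we have $\|w^{t_k,h}\|_{\alpha,L}\le\|w^{r,h}\|_{\alpha,L+1}$. Integrating over $r$ and using Proposition~\ref{random time prop} gives
\begin{equation}\label{discrete moments}
\sup_nh\sum_k\|w^{t_k,h}\|_{\alpha,L}^{q'}<\infty\qquad\text{for all $L$ and $q'$.}
\end{equation}

We first simplify $\Phi$. The set $[c,1]\times\{f\,|\,f(0)=0,\ \|f\|_{\alpha,1}\le R\}$ is compact. By the Stone--Weierstrass theorem, $\Phi$ can be approximated on it to within $1/R$ by a Lipschitz function $\widetilde\Phi$ of $\theta$ and of finitely many values of $f$. After truncation, $|\widetilde\Phi|\le C(1+R)^q$. Then $|\Phi-\widetilde\Phi|\le C(1+\|f\|_{\alpha,1})^{q+1}/R$ whenever $f(0)=0$. In particular, the Lipschitz function $\theta\mapsto\E[\widetilde\Phi(\theta,B)]$ is $O(1/R)$ and can be subtracted. By~\eqref{discrete moments}, we may thus assume that $\Phi$ itself is a bounded Lipschitz function of $\theta$ and finitely many values of $f$.

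Next, consider the bounded continuous functional
$$\Psi_L(f):=\sup_{a\in[0,1],\,\theta\in[c,1]}\Big|\frac1L\sum_{l=0}^{L-1}\Phi\big(\theta,f^{l\theta-a,1}\big)\Big|.$$
We claim that $\E[\Psi_L(B)]\to0$ as $L\uparrow\infty$. For fixed $(a,\theta)$, the average is a centered, $CL^{-1/2}$-Lipschitz function of a Gaussian vector of increments of $B$. The covariances between increments with indices $l$ and $l'$ are $O((1+|l-l'|)^{2H-2})$. So the covariance matrix has row sums, and hence operator norm, $O(L^H)$. By Gaussian concentration, the average exceeds $\varepsilon$ in modulus with probability at most $2\exp(-\varepsilon^2L^{1-H}/C)$. A union bound handles all $(a,\theta)$ in a grid of spacing $L^{-2}$. Passing to the nearest grid point moves all time arguments by at most $2/L$. It thus changes the average by at most $CL^{-\alpha}(1+Z_L)$, where $Z_L$ is the largest $\alpha$-H\"older seminorm of $B$ on the intervals $[l,l+2]$, $l=-2,\dots,L$. These seminorms are identically distributed with finite moments of all orders, so $\E[Z_L]=O(L^{\alpha/2})$. This proves the claim.

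Finally, fix $L$ and let $\phi_k:=\Phi(\theta_k,w^{t_k,h})$. Since $\Phi$ is bounded,
$$\max_m\Big|h\sum_{k<m}\phi_k\Big|\le h\sum_{k\le K-L}\Big|\frac1L\sum_{l<L}\phi_{k+l}\Big|+CLh.$$
Let $\chi_k:=\sum_{l<L-1}|\theta_{k+l+1}-\theta_{k+l}|$. Regularity implies $h\sum_k\chi_k\to0$. For $l<L$, we have $|\theta_{k+l}-\theta_k|\le\chi_k$ and $|t_{k+l}-t_k-l\Delta_k|\le Lh\chi_k$. Therefore, with $C$ depending on $L$,
$$\big|\phi_{k+l}-\Phi(\theta_k,w^{t_k+l\Delta_k,h})\big|\le C\chi_k^\alpha\big(1+\|w^{t_k,h}\|_{\alpha,L}\big).$$
By H\"older's inequality and~\eqref{discrete moments}, the sum of these errors over $k$, multiplied by $h$, tends to zero. Moreover, $|L^{-1}\sum_{l<L}\Phi(\theta_k,w^{t_k+l\Delta_k,h})|\le\Psi_L(w^{r,h})$ for every $r\in[t_k,t_{k+1}]$. Hence Proposition~\ref{random time prop} yields
$$\limsup_{n\uparrow\infty}\max_m\Big|h\sum_{k<m}\phi_k\Big|\le\frac1c\lim_{h\downarrow0}\int_0^T\Psi_L(w^{r,h})\,dr=\frac Tc\,\E[\Psi_L(B)].$$
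Letting $L\uparrow\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{w thm}]
Part (a) is contained in~\eqref{modulus}. Part (b) follows from Lemma~\ref{x lemma}, Theorem~\ref{irr thm}, and Remark~\ref{sharp}. For (c), apply Proposition~\ref{transfer prop} to $\Phi(\theta,f):=\theta\big(\varphi(f^{0,\theta})-\E[\varphi(B)]\big)$, which is centered because $B$ is self-similar.
\end{proof}

\subsection{Proof of the results from Section~\ref{Ito section}}

From now on $H=1/2$. Given a regular sequence, we discard finitely many of its terms and choose $c>0$ and powers of two $h=h_n\le1$ such that all $\Delta_k$ lie in $[ch,h]$. Let $\Omega_h(r)$ be $h^{-1/2}$ times the diameter of $w([r-2h,r+2h])$. By Proposition~\ref{random time prop},
\begin{equation}\label{osc bound}
\sup_{0<h\le1}\int_0^{T+1}\Omega_h(r)^q\,dr<\infty\qquad\text{for all $q$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Ito thm}]
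(a) Theorem~\ref{w thm}~(c) with $\varphi(f)=f^i(1)f^j(1)$ gives $\langle w\rangle_t=t\,\mathrm{Id}$, with uniform convergence.

Let $\mathbb S$ be a partition of $[0,T]$ or a two-sided arithmetic progression. Let $w^{\mathbb S}(r)$ be the value of $w$ at the last point of $\mathbb S$ that does not exceed $r$, and define the finite sum $I^{\mathbb S}(t):=\int_0^tw^{\mathbb S}\otimes dw$. We will construct a continuous function $I$, independent of $(\T_n)$, such that $E_n:=I^{\T_n}-I$ satisfies, for every $\kappa\in(0,1)$,
\begin{equation}\label{E bound}
\sup_{t\le T}|E_n(t)|\longrightarrow0\qquad\text{and}\qquad|(E_n)_{s,t}|\le C(t-s+h)^\kappa\quad\text{for }0\le s\le t\le T.
\end{equation}

We begin with an a priori bound. Suppose that $\mathbb S$ and $\mathbb S'$ have all their gaps in $[ch,h]$. Over a subinterval of $[u,u+h]$, the increment of $I^{\mathbb S}-I^{\mathbb S'}$ is a sum of boundedly many products of two increments of $w$ within $[u-h,u+h]$. It is thus at most $Ch\,\Omega_h(r)^2$ for every $r\in[u,u+h]$. Averaging over $r$, summing over $u=s,s+h,\dots$, and using~\eqref{osc bound} with H\"older's inequality gives
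\begin{equation}\label{a priori}
|(I^{\mathbb S}-I^{\mathbb S'})_{s,t}|\le C\int_s^{t+h}\Omega_h(r)^2\,dr\le C(t-s+h)^\kappa.
\end{equation}

For the diagonal entries, we set $I^{ii}(t):=\frac12(w^i(t)^2-t)$. Then $2E_n^{ii}(t)=t-\sum_k(w^i_{t_k\wedge t,t_{k+1}\wedge t})^2$. This tends to zero uniformly, and its increments are bounded by the argument for~\eqref{a priori}.

For the entries $i\ne j$, consider the averages $\bar I^h:=\int_0^1I^{h(a+\Z)}\,da$ with $h=2^{-N}$. Comparing the grid $2h(a+\Z)$ with its refinement $h(2a+\Z)$ and averaging over $a$ gives
\begin{equation}\label{area increment}
\bar I^h(t)-\bar I^{2h}(t)=\frac1{2h}\int_0^tw_{r,r+h}\otimes w_{r+h,r+2h}\,dr+O(M_Nh),
\end{equation}
where the error comes from the two ends of $[0,t]$. By~\eqref{modulus} and the bounds on the $v_l$, replacing $w$ by $\widetilde v:=\sum_{N/2\le l\le2N}v_l$ changes each increment in the integral by $O(\varepsilon_N\sqrt h)$. The right-hand side then changes by $O(\varepsilon_N\sqrt{M_N})$. The functions $\widetilde v^i_{r,r+h}$ and $\widetilde v^j_{r+h,r+2h}$ are trigonometric polynomials in $r$, and the moduli of their coefficients sum to $O(\sqrt{M_Nh})$. Their frequencies are multiples of $2^{\lceil N/2\rceil^*}$. For large $N$ they have no frequency in common, because $\nu$ is injective for large arguments. The integral of their product is therefore $O(M_Nh\,2^{-\lceil N/2\rceil^*})$. Altogether, the $(i,j)$-entry of~\eqref{area increment} is $O(\sqrt{\varepsilon_N})$, uniformly in $t\le T$.

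Every positive power of $\varepsilon_N$ is summable. So the $(i,j)$-entry of $\bar I^{2^{-N}}$ has a locally uniform limit, which we take as $I^{ij}$. The difference $\bar I^h-\bar I^{2h}$ also satisfies the last bound in~\eqref{a priori}, for every exponent below one. Interpolating between the two bounds and summing over the scales below $h$, we obtain
$$|(\bar I^h-I)^{ij}_{s,t}|\le C(t-s+h)^\kappa.$$
Together with~\eqref{a priori}, this proves the second part of~\eqref{E bound}.

For the first part, observe that $\bar I^h_{t_k,t_{k+1}}-w(t_k)\otimes w_{t_k,t_{k+1}}=h\,\Phi(\Delta_k/h,w^{t_k,h})$, where
$$\Phi(\theta,f):=\int_0^1\big(f(a-1)\otimes f_{0,a\wedge\theta}+f(a)\otimes f_{a\wedge\theta,\theta}\big)\,da.$$
Since Brownian increments are independent, $\E[\Phi(\theta,B)]=0$. By Proposition~\ref{transfer prop}, $\bar I^h-I^{\T_n}$ tends to zero uniformly on $\T_n$, and hence on $[0,T]$ by~\eqref{a priori}. This establishes~\eqref{E bound}.

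To bound $\W_{s,t}$, use the sequence of dyadic partitions of $[0,T]$ and pick one whose mesh is comparable to $t-s$. Then $I^{\T_n}_{s,t}-w(s)\otimes w_{s,t}$ consists of boundedly many products of two increments of $w$, each over a distance $O(t-s)$. Hence $|\W_{s,t}|\le C(t-s)^{2\alpha}$ by Theorem~\ref{w thm}~(a) and~\eqref{E bound}. For an arbitrary regular sequence, \eqref{E bound} now gives $|I^{\T_n}_{s,t}-w(s)\otimes w_{s,t}|\le C(t-s)^{2\alpha}$ for $s<t$ in $\T_n$, uniformly in $n$. This is the bound required in Property (RIE).

\smallskip
(b) The remainders $Y_{s,t}-Y'(s)w_{s,t}$ do not contribute to the covariation, since $4\alpha>1$. The formula for $\langle Y,Z\rangle$ thus follows from $\langle w\rangle_t=t\,\mathrm{Id}$ and the continuity of $Y'$ and $Z'$.

For the integral we argue as in~\cite{PP}. The rough integral of $Y$ over $[s,t]$ is equal to $Y(s)w_{s,t}+Y'(s)\W_{s,t}+O(|t-s|^{3\alpha})$; see~\cite[Theorem 4.10]{FH}. Since $\W_{t_k,t_{k+1}}=-(E_n)_{t_k,t_{k+1}}$, it suffices to show that $\sum_{k<m}Y'(t_k)(E_n)_{t_k,t_{k+1}}\to0$ uniformly in $m$. Interpolating between the two parts of~\eqref{E bound} shows that the $\kappa$-H\"older seminorm of $E_n$ on $\T_n$ tends to zero for each $\kappa<1$. Choosing $\kappa>1-\alpha$ and applying the Young--Lo\`eve inequality for Riemann sums gives the result.

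\smallskip
(c) By~\eqref{main estimate} and periodicity, the occupation measure has a density $L_t$ that belongs to all $L^2$-Sobolev spaces of order less than $1/2$. As $L_t$ has compact support, the Sobolev embedding theorem shows that it lies in every $L^q$ with $1\le q<\infty$.

We may assume that $f''\in L^q(\R)$ with $1<q<\infty$. By Taylor's formula, $f(w(t))-f(w(0))$ is equal to the $n$-th Riemann sum for $\int_0^tf'(w)\,dw$ plus $R_n(f'')$, where
$$R_n(g):=\sum_k\int_{w(t_k\wedge t)}^{w(t_{k+1}\wedge t)}\big(w(t_{k+1}\wedge t)-a\big)g(a)\,da.$$
For continuous $g$, part (a) gives $R_n(g)\to\frac12\int_0^tg(w(s))\,ds=\frac12\int gL_t\,da$. By density, it remains to show that the functionals $R_n$ are uniformly bounded on $L^q(\R)$. Let $\mathcal Mg$ be the Hardy--Littlewood maximal function of $g$. For every $r\in[t_k,t_{k+1}]$, the $k$-th term of $R_n(g)$ is at most $2h\,\Omega_h(r)^2\mathcal Mg(w(r))$ in modulus. Choose $q_1\in(1,q)$. Averaging over $r$ and using~\eqref{osc bound}, we get
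$$|R_n(g)|\le\frac2c\int_0^T\Omega_h(r)^2\mathcal Mg(w(r))\,dr\le C\Big(\int(\mathcal Mg)^{q_1}L_T\,da\Big)^{1/q_1}\le C\|\mathcal Mg\|_{L^q}\le C\|g\|_{L^q}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{local cor}]
(a) A differential equation with $C_b^3$ vector fields that is driven by an $\alpha$-H\"older rough path has a unique controlled solution~\cite[Theorem 8.3]{FH}. We apply this to the pair $(t,z(t))$, driven by the canonical space-time extension of $(w,\W)$. By Theorem~\ref{Ito thm}~(b), the rough integral in this equation is a F\"ollmer integral, and $z$ has the asserted covariation.

(b) We need a function $\tau$ with $\tau(t)=\int_0^t\beta(s,w(\tau(s)))\,ds$. For continuous $\beta$, it exists by Peano's theorem. In the measurable case we take, as in~\cite{ES}, the inverse of $u\mapsto\int_0^udr/\beta(w(r))$. In both cases $\tau$ is bi-Lipschitz. By Example~\ref{regular ex}, it maps the uniform partitions of $[0,1]$ to a regular sequence of partitions of $[0,\tau(1)]$. Hence $\langle z\rangle_t=\langle w\rangle_{\tau(t)}=\tau(t)\,\mathrm{Id}$.
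\end{proof}

\end{document}
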